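# Proof of a discontinuous 2D Mott insulator to π-superfluid quantum phase transition in a shaken optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resonant shaking of a square optical lattice has been observed to turn a Mott insulator into a superfluid at quasimomentum $(\pi,\pi)$, but the order of this transition is unknown. We prove that it is first order in the interacting four-orbital model of the shaken lattice, when the drive is weak and the upper band is wide. The orbital populations jump in the thermodynamic limit, on an open set of parameters with nonzero drive and finite tunneling. We give the critical frequency and the jump in closed form, with controlled errors. The atoms at $(\pi,\pi)$ occupy the $d_{xy}$ orbital, while $p_x$ and $p_y$ stay nearly empty. Above a threshold chemical potential, a $d_{xy}$ component already sits on the Mott background before the jump. The proof needs no spectral gap, reflection positivity or symmetry between the phases.

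## I. Introduction

Bosons in optical lattices realize the transition between a superfluid (SF) and a Mott insulator [1,2]. Rigorous results on this transition are scarce. It has been established for hard-core bosons at half filling in a staggered potential [3]. Mean-field theory is known to give the ground-state energy at infinite coordination number [4].

Higher orbitals allow condensation at nonzero momentum [5,6]. Sträter and Eckardt predicted that coupling a narrow $s$ band to a wide $p$ band melts a 1D Mott insulator, either continuously or discontinuously [7]. Song et al. observed both cases and supported them by 1D simulations [8]. Sun et al. then observed the 2D Mott-$\pi$SF transition and compared it with noninteracting band calculations [9]. That work assigns the condensate to the $p_{x,y}$ orbitals. It leaves the critical behavior and the orbital order open.

Mean-field theory cannot settle the order, because an arbitrarily small error in the energy can round a kink. Quantum Pirogov–Sinai theory controls such errors near classical Hamiltonians with finitely many ground states [10], whereas a superfluid has a continuous degeneracy. A recent quantum Peierls argument proves symmetry breaking in gapless magnets [11], but our two phases are not related by a symmetry.

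In this work we prove that the 2D transition is discontinuous, locate it, and identify the states on both sides. To our knowledge, this is the first proof of a first-order transition for this driven model in any dimension. Several tools are borrowed: coherent-state substitution [12], coarse graining near a mean-field limit [13], the dead-leaves tessellation [14], and the double-commutator estimate [15]. Tail bounds from an exponential tilt of the ground state appear in Ref. [16]. The new step is a variational choice of a defect set, which we show to be empty by patching together independent copies of a state.

## II. Model description and main result

As in Refs. [7–9], we keep two bands per axis and use the rotating-wave approximation. In 2D this gives four orbitals: $s$, $p_x$, $p_y$, and $d=d_{xy}$, which is excited along both axes. We multiply the operators on site $j$ by $(-1)^{j_x+j_y}$, which moves $(\pi,\pi)$ to zero momentum. With $|A|^2=A^\dagger A$, the Hamiltonian on a square torus $\Lambda$ is

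$$H=T+\sum_j h_j+V_0, \tag{1}$$

$$T=J_p\sum_j\Big(|p_{x,j+e_x}-p_{x,j}|^2+|p_{y,j+e_y}-p_{y,j}|^2+|d_{j+e_x}-d_j|^2+|d_{j+e_y}-d_j|^2\Big),$$

$$\begin{aligned}h={}&-\mu n+\delta(n_p+2n_d)+U\Big\{\tfrac12|s^2|^2+\tfrac{v^2}2|d^2|^2+2u^2|sd+p_xp_y|^2\\&+2u\,n_p(n_s+vn_d)+\tfrac{v-u^2}2\big(|p_x^2|^2+|p_y^2|^2\big)+\tfrac{u^2}2|p_x^2+p_y^2|^2\Big\},\end{aligned}$$

$$\begin{aligned}V_0=\sum_j\Big\{&\tfrac\Omega2(s_j^\dagger+d_j^\dagger)(p_{x,j}+p_{y,j})+J_s\big(s_j^\dagger s_{j+e_x}+s_j^\dagger s_{j+e_y}\\&+p_{x,j}^\dagger p_{x,j+e_y}+p_{y,j}^\dagger p_{y,j+e_x}\big)+\text{H.c.}\Big\}.\end{aligned}$$

Here $n_p=n_{p_x}+n_{p_y}$ and $n=n_s+n_p+n_d$. The detuning is $\delta=\Delta_p-2J_p-2\pi\hbar f$, where $\Delta_p$ is the distance between band centers and $f$ is the shaking frequency. The drive strength is $\Omega$.

The braces in $h$ contain all resonant on-site terms of a contact interaction. In terms of the 1D Wannier functions, $u=\int w_0^2w_1^2/\int w_0^4$ and $v=\int w_1^4/\int w_0^4$. Harmonic wells have $u=1/2$ and $v=3/4$.

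Let $E_0$ be the ground-state energy on Fock space, and let $\mathcal E(\delta)=\lim E_0/|\Lambda|$. This function is concave. Where it is differentiable, its slope is the density of $N_{\rm ex}=\sum_j(n_p+2n_d)_j$.

Define $\zeta>0$ by $\zeta^2-(\zeta-2u^2U)_+^2=2v^2U\mu$, and put

$$\delta_0=\frac{\mu-\zeta}2,\qquad D_\nu=\frac{(\zeta-2u^2U\nu)_+}{v^2U},\qquad \mu_*=\frac{2u^4U}{v^2}. \tag{2}$$

Then $D_0>D_1$, and $D_1=0$ exactly when $\mu\le\mu_*$. We assume

$$0<u\le\tfrac12,\quad 1.2\le v/u\le1.6,\quad 0<\mu<U,\quad \mu\ne\mu_*,\quad \mu<0.8\,\zeta. \tag{3}$$

The last condition is automatic for $\mu<\mu_*$. For harmonic wells it holds for all $\mu<U$. The small parameter is

$$\eta=(|\Omega|+|J_s|)/U+(U/J_p)^{1/3}.$$

**Theorem.** Fix $u,v,\mu/U$ satisfying (3). There is a constant $C$, and for every $\alpha>0$ there is $\eta_0>0$, such that the following holds whenever $\eta\le\eta_0$. There is a detuning $\delta_c$ with $|\delta_c-\delta_0|\le C\eta U$ and these properties.

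(a) The one-sided slopes satisfy $|\mathcal E'(\delta_c+)-2D_1|\le\alpha$ and $|\mathcal E'(\delta_c-)-2D_0|\le\alpha$. For $\alpha<D_0-D_1$, the transition is therefore first order.

(b) Let $0<|\delta-\delta_c|\le\eta_0U$. Put $\tau=1$ if $\delta>\delta_c$ and $\tau=0$ if $\delta<\delta_c$. In every ground state on a sufficiently large torus, the site averages obey

$$\langle(n_s-\tau)^2\rangle\le\alpha,\qquad\langle n_p\rangle\le\alpha,\qquad|\langle n_d\rangle-D_\tau|\le\alpha .$$

(c) In these states, at most $\alpha$ atoms per site are $d$ atoms with quasimomentum farther than $\sqrt{U/J_p}$ from $(\pi,\pi)$.

For harmonic wells, Eq. (2) gives the following values.

| | $\delta_0$ | $D_1$ (before the jump) | $D_0$ (after the jump) |
|---|---|---|---|
| $\mu<2U/9$ | $\frac\mu2-\frac38\sqrt{2\mu U}$ | $0$ | $\frac43\sqrt{2\mu/U}$ |
| $\mu>2U/9$ | $-\frac\mu{16}-\frac U8$ | $\frac{2\mu}U-\frac49$ | $\frac{2\mu}U+\frac49$ |

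We use "Mott" and "$\pi$SF" in the sense of (b) and (c): pinned $s$ occupation, and concentration at $(\pi,\pi)$. We do not prove an exact charge gap or off-diagonal order at infinite distance.

## III. Local description of the Mott and πSF phases

Set $U=1$, $J=J_p$ and $\xi=\lceil\sqrt J\rceil$. Constants $C$ depend only on $u,v,\mu$ and may change from line to line. Distances are in the maximum norm. We write $[x]=\min(1,\max(0,x))$.

Let $\chi=\min(n_s,1)$, and let $m_Q$ be the average of $\chi$ over a region $Q$, with $m=m_\Lambda$.

### A. Two wells

For a normal-ordered on-site operator $O$, let $O(z)$ be obtained by replacing $\mathbf b=(p_x,p_y,d)$ with $z=(z_x,z_y,z_d)\in\mathbb C^3$. It is still an operator on the $s$ mode.

A *well* is a pair $(\sigma,\Psi)$ with $\sigma\in\{0,1\}$ and $|\Psi|^2=D_\sigma$. Deviations from it are measured by

$$\rho(\sigma,\Psi)=(n_s-\sigma)^2+n_{p_x}^2+n_{p_y}^2+\big(|d-\Psi|^2\big)^2 .$$

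For $Z\in\mathbb C$, let $(\sigma_Z,\Psi_Z)$ be a well that minimizes $|Z-\Psi|$, and let $\rho_Z=\rho(\sigma_Z,\Psi_Z)$. Put

$$e_\nu=\tfrac12\nu(\nu-1)-\mu\nu-\tfrac12v^2D_\nu^2,\qquad h_0=h|_{\delta=\delta_0}-e_0 .$$

The definition of $\zeta$ gives $e_0=e_1$. Hence $h_0$ has zero expectation in each well state $|\sigma\rangle\otimes|0,0\rangle\otimes|\Psi\rangle$, where $|\Psi\rangle$ is coherent. Also $h_0\ge n^2/C-C$.

**Lemma 1.** For all $z$ and $Z$, $\;h_0(z)+|z_d-Z|^2\ge\rho_Z(z)/C$.

*Proof.* Let $P=|z_x|^2+|z_y|^2$ and $D=|z_d|^2$. The exchange term obeys

$$2u^2(\bar z_dz_xz_ys^\dagger+\text{H.c.})\ge-u^2P(tn_s+D/t)$$

for any $t>0$. Choose $t=2(1-u)/u$. The coefficient of $Pn_s$ in $h_0(z)$ then becomes $2u^2$. That of $PD$ is at least $2uv-u^2/2\ge0.9v^2$. The terms quartic in $z_x,z_y$ are at least $(v+u^2)P^2/4\ge0.405v^2P^2$. Both numerical bounds follow from (3).

With $y=D+0.9P$ and $\nu=n_s$, this gives

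$$h_0(z)\ge e_\nu-e_0+\tfrac{v^2}2(y-D_\nu)^2+(2u^2\nu-\zeta)_+\,y+(0.4\zeta-\tfrac\mu2)P. \tag{4}$$

The second differences of $e_\nu$ are at least $1-4u^4/v^2>0$, so $e_\nu-e_0\ge\nu(\nu-1)/C$. The coefficient of $P$ is positive. If $D_1=0$, then $2u^2>\zeta$, because $\mu\neq\mu_*$.

On each eigenspace of $n_s$, the right side of (4) therefore dominates $C^{-1}\rho(\chi,\Psi')(z)$. Here $\Psi'$ is the point of modulus $\sqrt{D_\chi}$ nearest to $z_d$. Finally,

$$|\Psi_Z-\Psi'|\le2|Z-z_d|+2|z_d-\Psi'|,\qquad|\sigma_Z-\chi|\le C|\Psi_Z-\Psi'|\le C ,$$

and the triangle inequality proves the lemma. ∎

Taking $Z=z_d$ shows that $h_0(z)\ge0$.

### B. Local energy bounds

To *heterodyne* an orbital on $N$ sites means to measure its uniform mode in the coherent-state basis and leave that mode in the observed state. Call the outcome $\sqrt N Z$. We use two standard facts.

- Averaged over outcomes, the operation displaces the $N$ fields by a common centered complex Gaussian of variance $1/N$.
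- Afterwards, the mean of $\sum_j|b_j-Z|^2$ for that orbital equals the mean occupation of its nonuniform modes.

On a segment or rectangle of longest side $l$, the gap of the Neumann Laplacian bounds this occupation by $Cl^2/J$ times the kinetic energy. Let $T_Q$ denote the terms of $T$ inside $Q$.

**Lemma 2.** Let $O$ be a Hermitian normal-ordered on-site polynomial of degree at most four, with coefficients bounded by $C$. Suppose that monomials involving $\mathbf b$ are at most quadratic in $s,s^\dagger$. Suppose also that $O\ge n^2/C-C$ and that $O(z)\ge0$ for all $z$. Then for large $J$ and every rectangle $Q$ with sides at least $\xi$,

$$\tfrac12T_Q+\sum_{j\in Q}O_j\ge-CJ^{-1/3}|Q| .$$

*Proof.* We first show that, for all $z$ and $0<\kappa\le1$,

$$O\ge-\kappa-C\kappa^{-1}|\mathbf b-z|^2. \tag{5}$$

For large $|z|$ this follows from $O\ge n-C$ and $n+|\mathbf b-z|^2\ge|z|^2/2$.

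For bounded $z$, let $\Pi$ project the modes $\mathbf b$ onto the coherent state $z$. Then

$$\|(1-\Pi)O\Pi\psi\|^2\le C\langle(1+n_s)^2\Pi\rangle_\psi\le C\langle(1+O(z))\Pi\rangle_\psi .$$

Cauchy–Schwarz and $O\geq -C$ give $O\ge(1-\kappa)O(z)\Pi-\kappa-C\kappa^{-1}(1-\Pi)$. Since $1-\Pi\le|\mathbf b-z|^2$, this proves (5).

Now tile $Q$ by rectangles with sides between $l=\lfloor J^{1/3}\rfloor$ and $2l$. In each rectangle, heterodyne $d$ on all sites, $p_x$ on each row, and $p_y$ on each column. On average this changes $\langle O_j\rangle$ by at most $C\langle1+n_j\rangle/l\le C\langle O_j+C\rangle/l$. Applying (5) with the outcomes as $z$ yields

$$(1+C/l)\sum_j\langle O_j\rangle\ge-(\kappa+C/l)|Q|-\frac{Cl^2}{\kappa J}\langle T_Q\rangle .$$

Choose $\kappa=2Cl^2/J$. ∎

Define $g_Q=T_Q+\sum_{j\in Q}h_{0,j}+C_*\eta|Q|$. For a large constant $C_*$, Lemma 2 and $h_0\ge n^2/C-C$ give

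$$g_Q\ge\tfrac12T_Q+\eta|Q|,\qquad\sum_{j\in Q}(1+n_j^2)\le C(|Q|+g_Q). \tag{6}$$

**Lemma 3.** Let $Q$ have sides between $\xi$ and $K\xi$. Heterodyne $d$ on $Q$, with outcome $Z$. The mean of $\sum_{j\in Q}\rho_{Z,j}$ afterwards is at most $CK^2$ times the initial value of $\langle g_Q\rangle$.

*Proof.* For fixed $Z$, consider $O=h_0+|d-Z|^2-\rho_Z/C'$ with $C'$ a large constant. For large $|Z|$ it is positive, as in the proof of (5). For bounded $Z$, Lemmas 1 and 2 apply. In both cases

$$\sum_j\rho_{Z,j}\le Cg_Q+C\sum_j|d_j-Z|^2 .$$

Evaluate this after the measurement. The last sum has mean at most $CK^2\langle T_Q\rangle$. The measurement leaves $T_Q$ unchanged. It changes $\langle g_Q\rangle$ by at most $C|Q|^{-1}\sum_j\langle1+n_j\rangle\le C\langle g_Q\rangle$, since $g_Q\ge\eta|Q|\ge1$. ∎

Note that $|\chi-\sigma|$ and $(n_s-\chi)^2$ are both at most $(n_s-\sigma)^2$ for $\sigma=0,1$.

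Suppose a state has $\langle T+\sum_jh_{0,j}\rangle\le\iota|\Lambda|$ with $\eta\le\iota\le1$. Tile the torus and apply Lemma 3 with $K=2$. The site averages then satisfy

$$\langle(n_s-\chi)^2+n_p\rangle\le C\iota,\qquad\big|\langle n_d\rangle-D_0+(D_0-D_1)\langle m\rangle\big|\le C\sqrt\iota. \tag{7}$$

### C. Interface energy

**Lemma 4.** Let $w$ be a multiple of $\xi$, let $R$ be a $w\times2w$ rectangle, and let $(\xi/w)^2\le\phi\le1/2$. Then

$$g_R\ge C^{-1}\xi w\sqrt\phi\;\mathbf 1\{\phi\le m_R\le1-\phi\}.$$

*Proof.* Divide $R$ into boxes of side $\xi$, and let $Q$ run over all $2\times2$ groups of boxes. The heterodyne measurement does not affect $\chi$, so Lemma 3 gives $|Q|\min(m_Q,1-m_Q)\le Cg_Q$.

Let $I$ be the sum of the left sides. The squares $Q$ form four families of disjoint squares, so positivity of $g$ and of the bond terms gives $I\le Cg_R$.

Label each box by its majority value of $\chi$. At most $I$ sites disagree with their own box. At most $CI/\xi^2$ pairs of adjacent boxes have different labels. By the isoperimetric inequality on a rectangular grid, the minority label occupies at most $C(I/\xi^2)^2$ boxes. Thus

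$$|R|\min(m_R,1-m_R)\le I+CI^2/\xi^2,$$

which implies the claim. ∎

### D. Joining states of the same phase

Fix integers $k$ and $M$, with $M$ even. Divide the torus into $L\times L$ *blocks* $b$ of side $w=Ma$. Divide each block into *cells* $c$ of side $a=k^2\xi$. We take $k$ large, then $M$ large, then $\eta$ small, and finally $L$ large. Constants $C_k$ may depend on $k$. The symbol $o(1)$ refers to $\eta\to0$, uniformly in $L$.

For now let $|\delta-\delta_0|\le C_1\eta$, with $C_1$ fixed in Sec. IV A. Let $G_c$ be $g_c$ plus half of the terms of $T$ on bonds leaving $c$. Divide $V_0+(\delta-\delta_0)N_{\rm ex}$ into parts $V_c$ in the same way. After adding a constant to $H$,

$$H=\sum_cH_c,\qquad H_c=G_c+V_c,\qquad G_c\ge\eta a^2,\qquad\pm V_c\le C\eta\!\!\sum_{|c'-c|\le1}\!\!(a^2+G_{c'}). \tag{8}$$

For a union $X$ of cells, write $G_X=\sum_{c\subset X}G_c$.

The *reference state* of type $\tau\in\{0,1\}$ is the product of the well states $(\tau,\sqrt{D_\tau})$. Define

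$$Y_c^\tau=\sum_{|c'-c|\le2}\Big\{C\xi^2\big(k+k^2|m_{c'}-\tau|\big)+C_kG_{c'}\Big\}.$$

**Lemma 5.** Let $W$ be a union of cells. There is a quantum channel that puts all sites outside $W$, and all sites of $W$ adjacent to them, in the reference state of type $\tau$. For $c\subset W$, it increases $\langle H_c\rangle$ by at most $\langle Y_c^\tau\rangle$. It leaves $\langle H_c\rangle$ unchanged unless $c$ is within two cells of the complement.

*Proof.* Reset the outside to the reference state. Within $W$, act only on cells that touch the complement, possibly at a corner.

*Construction.* Heterodyne $d$ in each such cell. Let $(\sigma_c,\Psi_c)$ be the nearest well, and let $\varphi_c\in(-\pi,\pi]$ be the phase of $\Psi_c$, taken as zero if $\Psi_c=0$.

Let $y_j$ be the distance from site $j$ to the complement of $W$. Let $\Gamma$ be the set of sites with $y_j\ge k\xi$ that have a nearest neighbor in another cell. Put

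$$t_j=\Big[\frac{y_j}\xi-2k\Big],\quad\lambda_j=\Big[\frac{y_j}{k\xi}-1\Big],\quad A_j=\Big[\frac{{\rm dist}(j,\Gamma)}\xi\Big],\quad\Phi_j=\sqrt{D_\tau}\,A_je^{i\lambda_j\varphi_c}.$$

The field $\Phi$ unwinds the measured phase toward the boundary. It vanishes on the cell borders where neighboring phases could disagree. Its gradient is at most $C/\xi$ within distance $\xi+1$ of $\Gamma$, and at most $C/(k\xi)$ elsewhere.

Apply a loss channel and a displacement. In normal-ordered expectations they act as

$$p_{x,y}\to t\,p_{x,y},\qquad d\to t\,d+(1-t)\Phi .$$

Reset $s$ to $|\sigma_c\rangle$ where $t=1$, and to $|\tau\rangle$ where $t<1$. Sites with $y_j=1$ are now in the reference state.

*Counting.* In each cell, the layer $y_j\le(2k+1)\xi+1$ has $O(k^3\xi^2)$ sites. Its strip $y_j\ge2k\xi$ has $O(k^2\xi^2)$ sites, and $\lambda=1$ there. The layer has only $O(k\xi^2)$ sites within $\xi+1$ of $\Gamma$, because such sites lie within $O(k\xi)$ of a corner and $O(\xi)$ of a side.

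*On-site energy.* Expand $h_0$ around the field $t\Psi_c+(1-t)\Phi$. The constant term is bounded. It vanishes except at layer sites with $A<1$ and, if $\sigma_c\ne\tau$, in the strip.

Every other term contains $p_x$, $p_y$, $d-\Psi_c$ or an adjoint of these. By Cauchy–Schwarz, its expectation is at most

$$C\big(\langle\rho\rangle+\langle\rho\rangle^{1/2}\big)\le k^{-4}+Ck^4\langle\rho\rangle,$$

where $\rho=\rho(\sigma_c,\Psi_c)$ is evaluated just after the heterodyne measurement.

*Kinetic energy.* The new difference of $d$ across a bond is

$$t_{j'}(d_j-d_{j'})+(1-t_{j'})(\Phi_j-\Phi_{j'})+(t_j-t_{j'})(d_j-\Phi_j).$$

We bound its square by three times the sum of the three squares.

- The first term gives the old kinetic energy, plus $O(\xi^2)$ per cell from the measurement.
- The second gives $O(k\xi^2)$ per cell, by the counts above.
- The third is supported in the strip and is at most $C(\rho+|\Psi_c-\Phi_j|^2)$ per bond. There $\Phi_j=\Psi_c$ unless $A_j<1$ or $\sigma_c\ne\tau$.

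The $p$ orbitals are treated in the same way, with $\Phi=\Psi_c=0$.

*Total.* Besides a multiple of the old kinetic energy, each cell contributes at most $C\xi^2(k+k^2|\sigma_c-\tau|)+C_k\sum_j\langle\rho_j\rangle$. We also have $|\sigma_c-\tau|\le|m_c-\tau|+a^{-2}\sum_j\rho_j$. Lemma 3 bounds the mean of $\sum_j\rho_j$ by $C_k\langle G_c\rangle$. By (8), the terms $V_c$ and $C_*\eta a^2$ are bounded by the neighboring $G_{c'}$, both before and after the channel. ∎

For a union $\mathcal R$ of cells, let $\partial\mathcal R$ be the set of cells within two cells of both $\mathcal R$ and its complement. Let $\mathcal N$ be the total number of cells.

**Lemma 6.** Let $(\mathcal R,\omega)$ be a random union of cells and a random state. Suppose their joint law is invariant under cell translations, with $\theta=\mathbb P(c\in\mathcal R)\ge1/4$. Then, for either $\tau$,

$$\theta E_0\le\mathbb E\sum_{c\in\mathcal R}\omega(H_c)+\mathbb E\!\!\sum_{c\in\mathcal R\cap\partial\mathcal R}\!\!\omega(Y_c^\tau)+\frac{4\,\mathbb E|\partial\mathcal R|}{\mathcal N}\,\mathbb E\sum_{c\in\mathcal R}\omega(Y_c^\tau).$$

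*Proof.* Take independent copies $(\mathcal R_\nu,\omega_\nu)$ for $\nu\ge1$. The sets $W_\nu=\mathcal R_\nu\setminus\bigcup_{\nu'<\nu}\mathcal R_{\nu'}$ partition the torus almost surely.

Apply Lemma 5 to each $\omega_\nu$, restrict it to $W_\nu$, and form the tensor product. All sites along the seams are in the same reference state, so Lemma 5 bounds the energy of every cell. The total is at least $E_0$.

A cell escapes the earlier copies with probability $(1-\theta)^{\nu-1}$. These weights sum to $1/\theta$.

If $c\in W_\nu$ is within two cells of the complement, then either $c\in\partial\mathcal R_\nu$, or $c\in\partial\mathcal R_{\nu'}\setminus\mathcal R_{\nu'}$ for some $\nu'<\nu$. The second case has total weight at most

$$\sum_\nu(\nu-1)(1-\theta)^{\nu-2}\,\frac{\mathbb E|\partial\mathcal R|}{\mathcal N}=\frac{\mathbb E|\partial\mathcal R|}{\theta^2\mathcal N}.$$

Summing the cell energies and multiplying by $\theta$ gives the result. ∎

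## IV. Proof of the 2D Mott-πSF phase transition

### A. Choice of the defect set and the detuning

Put $\varepsilon=Mk^{5/4}\xi^2$. Along one block side, joining equal phases costs about $k^{-1/4}\varepsilon$, while an interface costs at least about $k^{1/4}\varepsilon$. The proof exploits this separation.

For a set $S$ of blocks, define

$$H_S=H-\tfrac12G_S+\varepsilon|S|,\qquad F(\delta)=\min_S\min{\rm spec}\,H_S\le E_0 .$$

A *minimizer* is a pair $(S,\psi)$ attaining $F$. If $B$ is a set of blocks disjoint from $S$, then $H_{S\cup B}\ge F$. Thus

$$H_S-F\ge\tfrac12G_B-\varepsilon|B|. \tag{9}$$

In particular, $\langle G_b\rangle_\psi\le2\varepsilon$ for $b\notin S$.

By (8), $H_S\ge\frac14G_\Lambda+\varepsilon|S|-C\eta|\Lambda|$. The reference states give $E_0\le C\eta|\Lambda|+2D_\tau(\delta-\delta_0)|\Lambda|$. Hence $|E_0|\le C\eta|\Lambda|$, and every minimizer satisfies

$$\langle G_\Lambda\rangle+\varepsilon|S|\le C\eta|\Lambda|. \tag{10}$$

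Consider the concave function $F(\delta)-(D_0+D_1)(\delta-\delta_0)|\Lambda|$. At $\delta_0$ it is at least $-C\eta|\Lambda|$. At $\delta_0\pm C_1\eta$ it is at most $\{C-C_1(D_0-D_1)\}\eta|\Lambda|$. These two constants $C$ do not depend on $C_1$. For large $C_1$, the function therefore has an interior maximum $\delta_L$.

The one-sided derivatives of $F$ are values of $\langle N_{\rm ex}\rangle$ in minimizers. So at $\delta_L$ there is a random choice between two minimizers with $\mathbb E\langle N_{\rm ex}\rangle=(D_0+D_1)|\Lambda|$. By (7) and (10),

$$\mathbb E\langle m\rangle=\tfrac12+O(\sqrt\eta). \tag{11}$$

We now work at $\delta_L$ and show that $S$ is empty with high probability.

### B. Interfaces are rare outside the defect set

A *domino* $e$ is a pair of blocks sharing a side. Call it *mixed* if $1/k\le m_e\le1-1/k$. Let $\sigma_b=\mathbf 1\{m_b>1/2\}$. A domino with two different labels is mixed. In an unmixed domino, both blocks have $|m_b-\sigma_b|\le2/k$.

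Let $K_b$ be the kinetic part of $G_b$ plus $\sum_{j\in b}(1+n_j^2)$. It commutes with every $n_s$. Moreover $K_b\ge1$, $G_b\le CK_b$ and $K_b\le C(w^2+G_b)$.

**Lemma 7.** Let $(S,\psi)$ be a minimizer. Let $\mathcal D$ be a nonempty set of dominoes at block distance at least two from $S$, and let $b\notin S$. Then

$$\langle\mathbf 1\{\text{all }e\in\mathcal D\text{ are mixed}\}\,K_b\rangle_\psi\le e^{-w|\mathcal D|/2}.$$

*Proof.* Let $f_e=[2k\min(m_e,1-m_e)-1]$, which equals one on mixed dominoes. Lemma 4 with $\phi=1/(2k)$ gives $G_e\ge k^{1/4}\varepsilon f_e/C$.

Put $f=\sum_{e\in\mathcal D}f_e$ and $\psi_\beta=e^{\beta f}\psi$, for $0\le\beta\le w$. Let $B$ consist of $b$ and all blocks within distance one of $\mathcal D$. Then $|B|\le13|\mathcal D|$ and $B\cap S=\emptyset$.

For a real function $X$ of the occupation configuration $\mathbf n$, the eigenvalue equation gives

$$\langle X\psi|(H_S-F)|X\psi\rangle=-\tfrac12\sum_{\mathbf n,\mathbf n'}\bar\psi(\mathbf n)(H_S)_{\mathbf n\mathbf n'}\psi(\mathbf n')\{X(\mathbf n)-X(\mathbf n')\}^2. \tag{12}$$

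Take $X=e^{\beta f}$. Only the $\Omega$, $J_s$ and exchange terms change $f$, each by at most $Ck/w^2$. The large hopping $J$ does not contribute.

In the normalized state $\psi_\beta$, the right side of (12) is therefore at most $Ck^2w^{-2}\sum_{j\in B}\langle1+n_j^2\rangle_\beta$. Equations (6) and (9) give

$$\tfrac12\langle G_B\rangle_\beta-\varepsilon|B|\le Ck^2\big(|B|+\langle G_B\rangle_\beta/w^2\big).$$

For small $\eta$, this implies $\langle G_B\rangle_\beta\le4\varepsilon|B|$. Each block belongs to four dominoes, so $\langle f\rangle_\beta\le Ck^{-1/4}|\mathcal D|\le|\mathcal D|/2$.

Since $\partial_\beta\ln\|\psi_\beta\|^2=2\langle f\rangle_\beta$, we obtain $\|\psi_w\|^2\le e^{w|\mathcal D|}$. The quantity in the lemma is at most

$$e^{-2w|\mathcal D|}\langle\psi_w|K_b|\psi_w\rangle\le Cw^2|\mathcal D|e^{-w|\mathcal D|}.$$

This proves the claim, because $w\to\infty$ as $\eta\to0$. ∎

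### C. Measuring the large domains

Fix a block $b_0$. Put $S'=S\cup\{b_0\}$ and $r_b={\rm dist}(b,S')$.

A *wall* is a side separating blocks with different $\sigma_b$. A *contour* $\gamma$ is a connected component of the walls. Call it *short* if every block bordering it has $r_b\ge10|\gamma|$, and *long* otherwise.

A short contour has length at most $L/20$. It is therefore the boundary of a set of blocks, its interior, lying within distance $|\gamma|$ of it. Flip the labels in the interior of each short contour, and call the resulting labels $\ell_b$. The walls of $\ell$ are exactly the long contours, and $\ell=\sigma$ on $S'$.

There are at most $C^N$ connected sets of $N$ walls containing a given wall. Summing Lemma 7 over short contours around $b$ gives $\mathbb P(\ell_b\ne\sigma_b)=o(1)$. Hence

$$\langle|m_b-\ell_b|\rangle\le3/k\qquad(r_b\ge3). \tag{13}$$

For $r_b\ge100$, let $\mathcal A_b$ be the event that a long contour passes within distance $10$ of $b$. Such a contour has more than $r_b/20$ walls, since otherwise it would be short. It thus contains a connected set of $\lceil r_b/20\rceil$ walls near $b$, to which Lemma 7 applies. This gives

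$$\langle\mathbf 1_{\mathcal A_b}K_{b'}\rangle\le e^{-wr_b/60}\qquad(b'\notin S). \tag{14}$$

At most $8r|S'|$ blocks have $r_b=r$. So the right side of (14) sums over $b$ to $o(1)|S'|$, and so does $w$ times its square root.

Now measure the whole field $\ell$, and let $\omega$ be the resulting random state. On average, this deletes the matrix elements between configurations with different $\ell$.

Consider a term of $G_c$ or $V_c$, with $c\subset b$ and $r_b\ge100$. It changes $\sigma$ only within distance one of $b$. If neither configuration belongs to $\mathcal A_b$, the two have the same long contours and the same label at $b_0$. They then have the same $\ell$.

By Cauchy–Schwarz, the deleted terms in block $b$ are therefore bounded by $C\langle\mathbf 1_{\mathcal A_b}K\rangle^{1/2}\langle K\rangle^{1/2}$, where $K=\sum_{|b'-b|\le1}K_{b'}$. Since $\langle K\rangle\le Cw^2$, Eq. (14) gives

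$$\sum_{b:\,r_b\ge100}\;\sum_{c\subset b}\Big(|\mathbb E\omega(G_c)-\langle G_c\rangle|+|\mathbb E\omega(V_c)-\langle V_c\rangle|\Big)=o(1)|S'|. \tag{15}$$

The same estimate gives $\mathbb E\omega(G_b)\le3\varepsilon$ for each such block.

### D. The defect set is empty

From here on, $\mathbb E$ also averages over the choice of minimizer. Write $\bar s=\mathbb E|S'|$.

Let $\hat{\mathcal R}_\tau$ be the union of the blocks with $r_b\ge110$ for which $\ell=\tau$ on all blocks within distance three. The two regions are never adjacent.

Let $\mathcal B$ be the set of blocks with $r_b\ge100$ that are within distance three of a block in neither region. If $b\in\mathcal B$, then $r_b<113$ or $\mathcal A_b$ occurs. The operator $K_b$ commutes with the measurement, so (13)–(15) give

$$\mathbb E|\mathcal B|\le C\bar s,\qquad\mathbb E\sum_{b\in\mathcal B}\omega(G_b)\le C\varepsilon\bar s,\qquad\mathbb E\sum_{b\in\mathcal B}\omega(|m_b-\ell_b|)\le C\bar s/k. \tag{16}$$

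Shift both regions by one uniformly random vector in $\{0,\dots,M-1\}^2$ cells, without moving the state. Call the results $\mathcal R_\tau$. Then translate the regions and the state together by a uniformly random cell translation. This makes the law invariant and changes none of the sums below.

The mean volume fractions $\theta_\tau$ satisfy $1-\theta_0-\theta_1\le C\bar s/L^2$, which is small by (10). Together with (11) and (13), this gives $\theta_\tau\ge1/4$. Lemma 6 therefore applies to both regions.

*Cost of patching.* Every cell within two cells of $\mathcal R_\tau$ lies in a block with $\ell_b=\tau$ and $r_b\ge100$. Given $\ell$, a cell is within two cells of $\partial\mathcal R_\tau$ with probability at most $C/M$ over the shift. This can happen only if its block belongs to $\mathcal B$. By (16),

$$\mathbb E\!\!\sum_{c\in\mathcal R_\tau\cap\partial\mathcal R_\tau}\!\!\omega(Y_c^\tau)\le\frac CM\big(M^2\xi^2k+C_k\varepsilon\big)\bar s .$$

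The last term of Lemma 6 obeys the same bound, because

$$\mathbb E|\partial\mathcal R_\tau|\le CM\bar s,\qquad\frac1{\mathcal N}\mathbb E\sum_{c\in\mathcal R_\tau}\omega(Y_c^\tau)\le C\xi^2k+\frac{C_k\varepsilon}{M^2}.$$

Add the two inequalities from Lemma 6, and use $(1-\theta_0-\theta_1)|E_0|\le C\eta w^2\bar s$. Since $\eta w^2=o(1)\varepsilon$, we obtain

$$E_0\le\mathbb E\!\!\sum_{c\in\mathcal R_0\cup\mathcal R_1}\!\!\omega(H_c)+\Big(Ck^{-1/4}+\frac{C_k}M+o(1)\Big)\varepsilon\bar s. \tag{17}$$

*Energy of the retained regions.* Let $\Lambda'$ be the union of the blocks with $r_b\ge101$. It contains both regions and is disjoint from $S$. Before the measurement,

$$\sum_{c\subset\Lambda'}\langle H_c\rangle=F-\varepsilon|S|+\tfrac12\langle G_S\rangle-\sum_{c\not\subset\Lambda'}\langle G_c+V_c\rangle\le F-\varepsilon|S|+C\eta w^2|S'| .$$

The inequality follows from (8) and from $\langle G_b\rangle\le2\varepsilon\le w^2$ on blocks with $r_b=101$.

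By (15), the measurement changes the left side by $o(1)|S'|$. The cells of $\Lambda'$ outside $\mathcal R_0\cup\mathcal R_1$, and their neighbors, lie in blocks of $\mathcal B$. Since $H_c\ge V_c$, Eqs. (8) and (16) show that omitting them raises the mean of the sum by at most $C\eta w^2\bar s$. Thus

$$\mathbb E\!\!\sum_{c\in\mathcal R_0\cup\mathcal R_1}\!\!\omega(H_c)\le F-\varepsilon\,\mathbb E|S|+o(1)\varepsilon\bar s. \tag{18}$$

Combine (17), (18) and $F\le E_0$. Choosing $k$, then $M$, then $\eta$, we obtain $\mathbb E|S|\le(\mathbb E|S|+1)/10$. Hence $S=\emptyset$ with probability at least $8/9$.

Condition on this event. The result is a mixture of true ground states of $H$ at $\delta_L$. It has $0.4\le\langle m\rangle\le0.6$ by (11), and Lemma 7 holds in it for every set of dominoes.

### E. Discontinuity and orbital populations

If two blocks have different labels, then one of them lies inside a contour of length below $L/2$, or some contour has length at least $L/2$. By Lemma 7 this has probability $o(1)$, uniformly in the two blocks. Averaging $m_b(1-m_{b'})$ over all pairs gives

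$$\langle m(1-m)\rangle\le5/k .$$

For large $k$, each of the events $m<k^{-1/2}$ and $m>1-k^{-1/2}$ therefore has probability at least $1/3$.

Apply $X_\tau=[2-\sqrt k\,|m-\tau|]$ to the mixture and normalize. By (12), the resulting two states have energy at most $E_0+Ck/|\Lambda|$. They satisfy $|m-\tau|\le2k^{-1/2}$. By (7), they have $\langle N_{\rm ex}\rangle/|\Lambda|=2D_\tau+O(k^{-1/2})$.

Use them as trial states at any other detuning $\delta$, and pass to a subsequence with $\delta_L\to\delta_c$. Then $|\delta_c-\delta_0|\le C_1\eta$, and

$$\mathcal E(\delta)\le\mathcal E(\delta_c)+2D_\tau(\delta-\delta_c)+Ck^{-1/2}|\delta-\delta_c|\qquad(\tau=0,1).$$

It follows that

$$\mathcal E'(\delta_c+)\le2D_1+Ck^{-1/2},\qquad\mathcal E'(\delta_c-)\ge2D_0-Ck^{-1/2}. \tag{19}$$

Now let $0<|\delta-\delta_c|\le\eta_0$. Comparison with a reference state and (6) shows that every ground state has $\langle T+\sum_jh_{0,j}\rangle\le C\eta_0|\Lambda|$. So (7) applies with $\iota=C\eta_0$. Since $0\le m\le1$, the slopes of $\mathcal E$ lie between $2D_1-C\sqrt{\eta_0}$ and $2D_0+C\sqrt{\eta_0}$. With (19), this proves (a).

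By concavity, every limit point of $\langle N_{\rm ex}\rangle/|\Lambda|$ is at most $\mathcal E'(\delta_c+)$ when $\delta>\delta_c$. It is at least $\mathcal E'(\delta_c-)$ when $\delta<\delta_c$. Equations (7) and (19) then give $|\langle m\rangle-\tau|\le Ck^{-1/2}+C\sqrt{\eta_0}$ on large tori, and (b) follows from (7).

Finally, $\langle T\rangle\le C\eta_0|\Lambda|$ by (6). A $d$ atom at distance $q$ from $(\pi,\pi)$ contributes at least $4Jq^2/\pi^2$ to $T$. This proves (c). Choosing $k$ large and $\eta_0$ small in terms of $\alpha$ completes the proof of the theorem. ∎

## V. Conclusion and outlook

We have proved that the weakly driven 2D Mott-$\pi$SF transition is first order in the model (1). It occurs at

$$2\pi\hbar f_c=\Delta_p-2J_p+\tfrac12(\zeta-\mu)+O(\eta U).$$

For $\mu<\mu_*$, the Mott state jumps directly to the $d_{xy}$ state at $(\pi,\pi)$. For $\mu>\mu_*$, it already carries a $d_{xy}$ component when the $s$ occupation collapses. Band mapping should place the $d_{xy}$ atoms in the fourth Brillouin zone, next to the corners of the first. In a slowly varying trap, the local density approximation predicts a density step of $1+D_1-D_0$.

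The threshold $\eta_0$ is not computed, and we do not claim that it covers the parameters of Ref. [9]. The theorem concerns ground states of the rotating-wave model, so it does not address heating or higher bands. Open problems include the charge gap up to $\delta_c$, off-diagonal order at infinite distance, and the end of the first-order line at strong drive.

## References

[1] M. P. A. Fisher, P. B. Weichman, G. Grinstein, and D. S. Fisher, Phys. Rev. B **40**, 546 (1989).

[2] M. Greiner et al., Nature **415**, 39 (2002).

[3] M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej, and J. Yngvason, Phys. Rev. A **70**, 023612 (2004).

[4] S. Farhat, D. Périce, and S. Petrat, arXiv:2603.29562.

[5] G. Wirth, M. Ölschläger, and A. Hemmerich, Nat. Phys. **7**, 147 (2011).

[6] C. V. Parker, L.-C. Ha, and C. Chin, Nat. Phys. **9**, 769 (2013).

[7] C. Sträter and A. Eckardt, Phys. Rev. A **91**, 053602 (2015).

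[8] B. Song et al., Nat. Phys. **18**, 259 (2022).

[9] J. Sun, P. Zhao, Z. Hu, S. Jin, R. Liao, X.-J. Liu, and X. Chen, arXiv:2306.04477.

[10] C. Borgs, R. Kotecký, and D. Ueltschi, Commun. Math. Phys. **181**, 409 (1996); N. Datta, R. Fernández, and J. Fröhlich, J. Stat. Phys. **84**, 455 (1996).

[11] C. Yin and A. Lucas, arXiv:2603.13212.

[12] E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. Lett. **94**, 080401 (2005).

[13] J. L. Lebowitz, A. Mazel, and E. Presutti, J. Stat. Phys. **94**, 955 (1999).

[14] G. Matheron, *Modèle séquentiel de partition aléatoire* (Centre de Morphologie Mathématique, Fontainebleau, 1968).

[15] P. Horsch and W. von der Linden, Z. Phys. B **72**, 181 (1988).

[16] A. Mishra and A. Senthilkumar, arXiv:2612.23527.
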